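\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hp}{\mathbb{H}^{+}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[The support of the Riesz equilibrium measure]{The support of the Riesz equilibrium measure on sets of revolution in $\R^3$: the full range $0<s<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauchart, Hardin, and Saff showed for $0<s<1/3$, and conjectured for $0<s<1$, that the equilibrium measure for the Riesz kernel $1/r^s$ on a set of revolution in $\R^3$ can miss part of the outer boundary. We prove the conjecture and determine how small the support can be on a $C^{1,\alpha}$ surface, $0\le\alpha<1$. Its Hausdorff dimension is at least $\min\{2,1+s+\alpha\}$, and a typical surface of revolution attains this bound for all $s$ at once. In particular, there is a $C^1$ surface on which the support has area zero for every $0<s<1$. If $\alpha>0$, the support is the whole surface for $s$ near $1$. For very fat and for very thin tori we show that a single critical exponent separates partial from full support, and we find its asymptotics.
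\end{abstract}

\maketitle

\section{Introduction}

Let $N$ points on a compact set $K\subset\R^3$ minimize the Riesz energy $\sum_{j\ne k}|x_j-x_k|^{-s}$, where $0<s<\dim K$ and $\dim$ is Hausdorff dimension. As $N\to\infty$, their limit distribution is the \emph{equilibrium measure} $\mu=\mu_{s,K}$, the unique probability measure on $K$ that minimizes
\[
\mathcal I_s[\mu]:=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y).
\]
Write $V:=\mathcal I_s[\mu]$ and $U(x):=\int|x-y|^{-s}d\mu(y)$. The measure is characterized by the variational inequalities \cite[Ch.~II]{L}
\begin{align}
U&\ge V\quad\text{on $K$, outside a set of $s$-capacity zero},\label{var1}\\
U&\le V\quad\text{on }\supp\mu.\label{var2}
\end{align}
For $s\le1$ the support lies in the \emph{outer boundary} of $K$, the boundary of the unbounded component of $\R^3\setminus K$. In the Coulomb case $s=1$ it is the whole outer boundary, apart from pieces of capacity zero.

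Let $\Gamma(A)$ be the set swept out when a compact subset $A$ of the closed right half-plane $\Hp$ turns about the vertical axis. Hardin, Saff, and Stahl \cite{HSS} proved that the logarithmic equilibrium measure ($s=0$) charges only the outermost part of $\Gamma(A)$. For $0<s<1/3$, Brauchart, Hardin, and Saff \cite[Thm.~3.7]{BHS} found sets $\Gamma(A)$ on which $\supp\mu$ is a proper subset of the outer boundary. They conjectured that such sets exist for every $0<s<1$, and reported numerical evidence that their three-point method stops near $s=0.38$. We know of no later extension of the range.

Little is known about the structure of $\mu$ below the Coulomb exponent; see the account in \cite{DO}. Hardin, Reznikov, Saff, and Volberg \cite{HRSV} treat smooth hypersurfaces at and above that exponent. D\k{a}browski and Orponen \cite{DO} prove absolute continuity for the logarithmic kernel on $C^{1,\alpha}$ curves, and ask about $s\in(m-2,m)$ on smooth $m$-dimensional surfaces.

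Our results are the following. Throughout, $C^{1,0}$ means $C^1$.

\begin{itemize}
\item The conjecture of \cite{BHS} holds, and one set serves for all $0<s<1$. The horn torus is an explicit example (Example~\ref{horn}).

\item Much more can be missed. For a typical $C^{1,\alpha}$ Jordan curve bounding a region $A$ away from the axis,
\begin{equation}\label{main}
\dim\supp\mu_{s,\Gamma(A)}=\min\{2,\,1+s+\alpha\}\qquad\text{for all }0<s<1
\end{equation}
(Theorem~\ref{typical}). For $\alpha=0$ the support thus has area zero for every $s<1$.

\item This is optimal. On every closed $C^{1,\alpha}$ surface the dimension is at least the right side of \eqref{main}, and $\mu$ has a bounded density if $s+\alpha>1$ (Theorem~\ref{lower}). If $\alpha>0$, the support is the whole surface for $s$ near $1$ (Theorem~\ref{full}). Theorem~\ref{lower} holds in all dimensions. It answers the question of \cite{DO} affirmatively for $s>0$ and manifolds without boundary.

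\item For each $0<s<1$, all sufficiently fat tori are examples for the conjecture, whereas all sufficiently thin tori are fully charged. At both ends of the family there is a single critical exponent, whose asymptotics we determine (Theorem~\ref{tori}). We do not prove that the critical exponent is unique for tori of intermediate shape.
\end{itemize}

{\bf Outline of the paper.}
Section~\ref{sec:prelim} recalls the reduction to the plane and records a consequence of strict superharmonicity. Section~\ref{sec:lower} bounds the support from below by testing \eqref{var1} and \eqref{var2} with a fractional Laplacian along the surface. Testing optimality with the ordinary Laplacian to bound dimension is an idea of Balagu\'e, Carrillo, Laurent, and Raoul \cite{BCLR}, and fractional Laplacians enter \cite{DO} in a different way. Section~\ref{sec:typical} proves \eqref{main} by corrugating a smooth curve. It compares the potential at a point with an average of nearby values, in the spirit of \cite[Lemma~3.6]{BHS}. Section~\ref{sec:tori} treats tori. The letters $c,C$ denote positive constants that may change from line to line.

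\section{The kernel $\K_s$ and strict superharmonicity}\label{sec:prelim}

Let $0<s<1$ and let $A$ be a compact set in the interior of $\Hp$. With $\mathbf R_\phi$ the rotation by $\phi$ about the axis, put
\[
\K_s(z,w):=\frac1{2\pi}\int_0^{2\pi}|\mathbf R_\phi z-w|^{-s}\,d\phi .
\]
By \cite[\S2]{BHS}, $d\mu_{s,\Gamma(A)}=d\lambda\,d\phi/(2\pi)$, where $\lambda=\lambda_{s,A}$ is the unique minimizer of the $\K_s$-energy among probability measures on $A$. The potential $W(z):=\int\K_s(z,w)\,d\lambda(w)$ is the restriction of $U$ to $\Hp$, and
\begin{equation}\label{varW}
W\ge V\ \text{ everywhere on }A,\qquad W=V\ \text{ on }\supp\lambda .
\end{equation}
The hypergeometric connection formula in \cite[proof of Lemma~4.1]{BHS} gives
\begin{equation}\label{split}
\K_s(z,w)=H_s(z,w)-G_s(z,w)\,|z-w|^{1-s},\qquad G_s>0,
\end{equation}
where $H_s$ and $G_s$ are smooth in $(s,z,w)$ for $0<s<1$ and $z,w$ in the interior of $\Hp$.

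\begin{lem}\label{hopf}
Let $0<s<1$, let $K\subset\R^3$ be compact with diameter $D$ and positive $s$-capacity, and put $\kappa:=s(1-s)/(6D^{s+2})$. For each $x_0$, the function $U(x)+\kappa|x-x_0|^2$ is superharmonic in the interior of the convex hull of $K$. If $B(x_0,\rho)\subset K$, then
\[
U(x)\ge V+\kappa(\rho^2-|x-x_0|^2),\qquad x\in B(x_0,\rho).
\]
\end{lem}

\begin{proof}
The first assertion follows from $-\Delta|x|^{-s}=s(1-s)|x|^{-s-2}$. By \eqref{var1}, $U\ge V$ almost everywhere on each sphere $|x-x_0|=\rho'<\rho$. A superharmonic function dominates its Poisson integral, so $U+\kappa|x-x_0|^2\ge V+\kappa\rho'^2$ inside that sphere. Let $\rho'\to\rho$.
\end{proof}

\begin{eg}\label{horn}
Let $K=\Gamma(\{|z-1|\le1\})$ be the horn torus. The origin lies on its outer boundary. We claim that $0\notin\supp\mu_{s,K}$ for every $0<s<1$.

Otherwise $U(0)\le V$, and Lemma~\ref{hopf} shows that, for small $r$, the mean $M_r$ of $U$ over $|x|=r$ satisfies
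\[
M_r\le U(0)-\kappa r^2\le V-\kappa r^2 .
\]
The part of this sphere outside $K$ has relative area $1-\sqrt{1-r^2/4}\le r^2/4$. Hence $M_r\ge V(1-r^2/4)$, which forces $U(0)=V$. Lower semicontinuity now gives $U\ge V-o(1)$ near $0$. Therefore $M_r\ge V-o(r^2)$, a contradiction.
\end{eg}

\section{Lower bounds for the support}\label{sec:lower}

In this section $S$ is a compact $m$-dimensional $C^{1,\alpha}$ submanifold of $\R^d$ without boundary, $0\le\alpha<1$, and $\max\{0,m-2\}<s<m$. Inequalities \eqref{var1} and \eqref{var2} remain valid for $\mu=\mu_{s,S}$, and the exceptional set has surface measure zero. The case needed later is $m=2$, $d=3$, $s<1$. There $\mu_{s,K}=\mu_{s,S}$ if $S$ is the outer boundary of $K$.

\begin{thm}\label{lower}
\begin{enumerate}
\item[(a)] For each $\theta$ with $0<\theta<\min\{m,1+s+\alpha\}$ there is a constant $C$ such that $\mu(B(x,r))\le Cr^\theta$ for all balls. Consequently,
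\[
\dim\supp\mu\ge\min\{m,1+s+\alpha\}.
\]
\item[(b)] If $\alpha>0$ and $1+s+\alpha>m$, then $\mu$ has a bounded density with respect to surface measure.
\end{enumerate}
\end{thm}

\begin{thm}\label{full}
Let $S\subset\R^3$ be a connected closed $C^{1,\alpha}$ surface with $\alpha>0$. Then $\supp\mu_{s,S}=S$ for all $s<1$ sufficiently close to $1$.
\end{thm}

We begin with the flat case. For $0<\beta<2$ and a unit vector $e\in\R^m$, let
\[
F(b):=\int_{|\xi|>b}\bigl(|\xi-e|^{-s}-1\bigr)\frac{d\xi}{|\xi|^{m+\beta}},\qquad F(0):=\lim_{b\to0^+}F(b).
\]

\begin{lem}\label{flat}
The number $F(0)$ has the sign of $s+\beta-m$. If $\beta\le m-s$, then $F(b)<0$ for all $b>0$, and $F(b)\le-cb^{-\beta}$ for $b\ge1$.
\end{lem}

\begin{proof}
Let $M(t)$ be the mean of $|\xi-e|^{-s}$ over $|\xi|=t$. Then $F(b)$ is a fixed positive multiple of $\int_b^\infty(M(t)-1)t^{-1-\beta}dt$, and $M(t)=1+O(t^2)$ near $0$. Since $s>m-2$, the kernel is strictly subharmonic off its pole, so $M$ increases on $[0,1)$. Since $M(t)=t^{-s}M(1/t)$, it decreases to $0$ on $(1,\infty)$. Thus $M-1$ changes sign exactly once, from plus to minus, at some $t_*>1$.

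It follows that $t_*^\beta F(0)$ is strictly increasing in $\beta$. It vanishes at $\beta=m-s$, because $|\xi|^{-s}$ is a multiple of the fundamental solution of $(-\Delta)^{(m-s)/2}$ in $\R^m$ \cite[Ch.~I]{L}. Finally, $F$ decreases strictly on $[0,t_*]$ and increases strictly to $0$ on $[t_*,\infty)$, and $b^\beta F(b)$ has a negative limit at infinity.
\end{proof}

There are constants $L,\delta>0$ with the following property. For any $x\in S$, take $x$ as origin and its tangent space as $\R^m$. Then $S$ contains a graph
\[
X(\xi)=(\xi,h(\xi)),\qquad |\xi|\le\delta,\quad h(0)=0,\quad |Dh(\xi)|\le L|\xi|^\alpha,
\]
and the rest of $S$ has distance at least $\delta$ from $x$. We may make $L\delta^\alpha$ as small as we wish, also when $\alpha=0$, and we assume $L\delta^\alpha\le1$. For $0<\eps<\delta$ and $y\in S\setminus\{x\}$ define
\[
T_\eps(y):=\int_{\eps<|\xi|<\delta}\bigl(|X(\xi)-y|^{-s}-|x-y|^{-s}\bigr)\frac{d\xi}{|\xi|^{m+\beta}} .
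\]
If $U(x)<\infty$, then
\begin{equation}\label{test}
\int T_\eps\,d\mu=\int_{\eps<|\xi|<\delta}\bigl(U(X(\xi))-U(x)\bigr)\frac{d\xi}{|\xi|^{m+\beta}} .
\end{equation}

\begin{lem}\label{curved}
Let $\alpha<\beta<1+\alpha$. If $y=X(\zeta)$, $r:=|\zeta|>0$, and $\varrho:=\max\{r,\eps\}$, then
\[
\bigl|T_\eps(y)-r^{-s-\beta}F(\eps/r)\bigr|\le Cr^{-s}\bigl(L\varrho^{\alpha-\beta}+\delta^{-\beta}\bigr),
\]
with $C$ independent of $L$ and $\delta$. For the remaining $y\in S$ we have $|T_\eps(y)|\le C(L,\delta)$. The constants are uniform in $x$ and $\eps$, and in $s$ bounded away from $m$.
\end{lem}

\begin{proof}
Let $D(\xi):=|X(\xi)-y|^{-s}-|y|^{-s}$ and $D_0(\xi):=|\xi-\zeta|^{-s}-r^{-s}$. The weighted integral of $D_0$ over $|\xi|>\eps$ is $r^{-s-\beta}F(\eps/r)$, and the part $|\xi|>\delta$ contributes $O(r^{-s}\delta^{-\beta})$.

For $r/2\le|\xi|\le\delta$ we have $|h(\xi)-h(\zeta)|\le 2L|\xi|^\alpha|\xi-\zeta|$ and $|h(\zeta)|\le Lr^{1+\alpha}$. Hence
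\[
|D-D_0|\le CL|\xi|^\alpha\bigl(|\xi-\zeta|^{-s}+r^{-s}\bigr).
\]
As $\beta>\alpha$ and $s<m$, this region contributes at most $CLr^{-s}\varrho^{\alpha-\beta}$.

The region $|\xi|<r/2$ occurs only if $\varrho=r$. There, with $f(\xi):=|(\xi,0)-y|^{-s}-|\xi-\zeta|^{-s}$,
\[
D-D_0=\bigl(|X(\xi)-y|^{-s}-|(\xi,0)-y|^{-s}\bigr)+f(\xi)-f(0).
\]
The bracket is $O(L|\xi|^{1+\alpha}r^{-s-1})$. The Hessian of $f$ is $O(|h(\zeta)|r^{-s-3})=O(Lr^{\alpha-s-2})$, and the linear part of $f$ integrates to zero by symmetry. As $\beta<1+\alpha<2$, this region contributes at most $CLr^{\alpha-s-\beta}$.

If $y$ is not on the graph, then $|y|\ge\delta$. For $|\xi|\le\delta/4$, $D$ is a linear function plus $O(|\xi|^{1+\alpha})$. Elsewhere $|D|\le|\xi-y'|^{-s}+\delta^{-s}$, where $y'$ is the projection of $y$ onto $\R^m$. This gives the last bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We may assume $\alpha<m-s$. Otherwise $m-s<1$, and replacing $\alpha$ by a smaller positive number changes neither assertion. It suffices to consider small balls centered at points $x\in\supp\mu$. For such $x$, \eqref{var1}, \eqref{var2}, and \eqref{test} give
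\begin{equation}\label{nonneg}
\int T_\eps\,d\mu\ge0 .
\end{equation}

(a) Let $\alpha<\beta<\min\{1+\alpha,m-s\}$. By Lemma~\ref{flat}, $r^{-s-\beta}F(\eps/r)\le-cr^{-s}\varrho^{-\beta}$. Choose first $L\delta^\alpha$ and then $\varrho_0$ so small that Lemma~\ref{curved} gives
\[
T_\eps\le-\tfrac c2\,r^{-s}\varrho^{-\beta}\qquad\text{whenever }\varrho\le\varrho_0 .
\]
For $\eps\le\varrho_0$ we obtain $T_\eps\le C$ on $S\setminus\{x\}$, and $T_\eps\le-\frac c2\eps^{-s-\beta}$ in $B(x,\eps)$. Thus \eqref{nonneg} yields $\mu(B(x,\eps))\le C\eps^{s+\beta}$. The dimension bound follows from the mass distribution principle.

(b) Take $\beta=m-s$, which lies in $(\alpha,1+\alpha)$. For small $\eps$ the two lemmas give $T_\eps\le-c\eps^{-m}$ when $r\le\eps$. Since $F\le0$, they give $T_\eps(y)\le C|x-y|^{\alpha-m}$ for all other $y$. By (a) with $\theta\in(m-\alpha,m)$, the $\mu$-integral of $|x-y|^{\alpha-m}$ is bounded uniformly in $x$. Hence $\mu(B(x,\eps))\le C\eps^m$, which proves (b).
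\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
Fix $\beta\in(1,1+\alpha)$ and $s_0\in(2-\beta,1)$. By Lemma~\ref{flat} and continuity in $s$, we have $F(0)\ge c$ for all $s\in[s_0,1]$.

Suppose that $s\in[s_0,1)$ and that $\mu_s:=\mu_{s,S}$ does not have full support. By Theorem~\ref{lower}(a) with $\theta>s$, the potential $U$ is continuous. So $U\ge V$ on $S$, with equality on $\supp\mu_s$. Hence $U|_S$ attains its maximum at some point $x_s\notin\supp\mu_s$. At $x=x_s$ the quantity \eqref{test} is at most $0$.

If $\eps$ is small compared with the distance from $x_s$ to $\supp\mu_s$, Lemma~\ref{curved} gives $T_\eps(y)\ge c|x_s-y|^{-s-\beta}-C$ on $\supp\mu_s$. Therefore
\begin{equation}\label{bounded}
\int|x_s-y|^{-s-\beta}\,d\mu_s(y)\le C,
\end{equation}
with $C$ independent of $s$.

Assume this happens along a sequence $s\to1$, for which we may take $x_s\to x$. Since $\mathcal I_s[\mu_s]\le\mathcal I_s[\mu_1]\to\mathcal I_1[\mu_1]$, lower semicontinuity and uniqueness show that $\mu_s\to\mu_1$ weak-star. Then \eqref{bounded} gives $\int|x-y|^{-1-\beta}d\mu_1(y)<\infty$. But the density of $\mu_1$ is a multiple of the exterior normal derivative of its potential. On a $C^{1,\alpha}$ surface this derivative is continuous and does not vanish \cite{W}. As $1+\beta>2$, the integral diverges, a contradiction.
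\end{proof}

\section{The support on a typical surface of revolution}\label{sec:typical}

Let $\T:=\R/2\pi\mathbb Z$, with distance written $|t-u|$. Consider the Banach space obtained by closing $C^\infty(\T,\mathbb C)$ in the $C^{1,\alpha}$ norm. Let $\mathcal C_\alpha$ be its open subset of injective curves $\gamma$ with $\gamma'\neq0$ and $\operatorname{Re}\gamma>0$. This is a Baire space, and $\mathcal C_0$ consists of all regular $C^1$ Jordan curves in the open half-plane. Let $A_\gamma$ be the closed region bounded by $\gamma$.

\begin{thm}\label{typical}
Let $0\le\alpha<1$. There is a dense $G_\delta$ subset of $\mathcal C_\alpha$ such that, for every $\gamma$ in it and every $0<s<1$,
\[
\dim\supp\mu_{s,\Gamma(A_\gamma)}=\min\{2,1+s+\alpha\}.
\]
\end{thm}

\begin{cor}
Arbitrarily $C^1$-close to any ring torus there is a $C^1$ surface of revolution on which, for every $0<s<1$, the support of the equilibrium measure is nowhere dense and has area zero.
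\end{cor}

We regard $\lambda_{s,A_\gamma}$ as a measure on $\T$. By \eqref{varW}, its support lies in the \emph{contact set}
\[
E_s(\gamma):=\{t\in\T\mid W(\gamma(t))=V\}.
\]
Fix a smooth $\gamma\in\mathcal C_\alpha$ with inward unit normal $\n$, and put $\Phi(t,x):=\gamma(t)+x\,\n(t)$. For $0<a<1$ and large $N$ define the corrugated curve
\[
\gamma_N(t):=\Phi(t,d_N(t)),\qquad d_N(t):=N^{-1-a}\,|\sin(Nt/2)|^{1+a}.
\]
It meets $\gamma$ at the \emph{crests} $t_j:=2\pi j/N$. The next result confines the charge to short arcs around them.

\begin{prop}\label{corrugate}
Let $J\subset(0,1)$ be a compact interval. There is a constant $C$ such that, for all large $N$ and all $s\in J$,
\[
E_s(\gamma_N)\subset\bigcup_{j=1}^N[t_j-\ell_j,t_j+\ell_j]
\qquad\text{with}\qquad 0\le\ell_j\le\frac\pi N,\quad \sum_{j=1}^N\ell_j^{\,s+a}\le C .
\]
\end{prop}

\begin{proof}
Let $\lambda,W,V$ refer to $A_{\gamma_N}$. Constants depend only on $\gamma$, $a$, and $J$. Choose $\rho_0>0$ so that $\Phi$ is bi-Lipschitz on $\T\times[0,\rho_0]$ and each disc with center $\Phi(t,\rho_0)$ and radius $\rho_0$ lies in $A_\gamma$.

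Let $t\in E_s(\gamma_N)$, let $t_j$ be a nearest crest, and suppose $\ell:=|t-t_j|>0$. Then $d:=d_N(t)$ satisfies $(\ell/\pi)^{1+a}\le d\le\ell$. For a source point $w=\gamma_N(u)$ write
\[
r:=|u-t|,\qquad \Pi(u):=\ell^{1-s}(1+Nr)^{-1-s}.
\]
Since $\ell\le\pi/N$, we have $\ell N^s\le C\ell^{1-s}$. We estimate $W(\gamma(t))$ from both sides.

\emph{Step 1: interpolation between crests.} Write $t=(1-\vartheta)t_j+\vartheta t'$, where $t'$ is the neighboring crest on the other side of $t$ and $\vartheta=N\ell/(2\pi)$. For $k(\cdot):=\K_s(\gamma(\cdot),w)$ we claim that
\[
|(1-\vartheta)k(t_j)+\vartheta k(t')-k(t)|\le C\,\Pi(u).
\]
If $r\le4\pi/N$, use that $k$ is H\"older of order $1-s$ by \eqref{split}. The left side is then at most $C(\ell^{1-s}+\vartheta N^{s-1})\le C\ell^{1-s}$. If $r>4\pi/N$, then $|k''|\le Cr^{-1-s}$ between the two crests. The left side is then at most $C\ell N^{-1}r^{-1-s}=C\ell N^s(Nr)^{-1-s}$. This proves the claim. Since $W\ge V$ at the crests, integration gives
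\begin{equation}\label{step1}
W(\gamma(t))\ge V-C\int\Pi\,d\lambda .
\end{equation}

\emph{Step 2: interpolation along the normal.} Let $h\le\rho_0/2$ be a small constant, fixed below, and let $N^{-1-a}\le h/4$. The constants in this step do not depend on $h$. For a function $f$ on $[0,h]$ put
\[
\Lambda f:=f(0)-f(d)+\frac d{h-d}\bigl(f(h)-f(d)\bigr).
\]
This vanishes on affine functions, so $|\Lambda f|\le Cdh\sup|f''|$. We claim that $f(x):=\K_s(\Phi(t,x),w)$ satisfies
\begin{equation}\label{normal}
\Lambda f\le Cd\,h^{(1-s)/2}+C\,\Pi(u).
\end{equation}
Let $\rho(x):=|\Phi(t,x)-w|$, so that $\rho\ge cr$. Let $b$ be the component of $w-\gamma(t)$ along $\n(t)$. Then $\rho(x)^2-(x-b)^2$ is independent of $x$, and
\[
|b|\le C_1r^2+N^{-1-a}.
\]
Put $r_1:=\sqrt{h/(4C_1)}$. If $r>r_1$, then $|f''|\le Cr_1^{-1-s}$, and \eqref{normal} follows.

Let $r\le r_1$. The smooth term $H_s$ in \eqref{split} contributes $O(dh)$. It remains to bound
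\[
\Lambda(-g)=g(d)-g(0)+\frac d{h-d}\bigl(g(d)-g(h)\bigr),
\]
where $g:=G\rho^{1-s}$ and $G(x):=G_s(\Phi(t,x),w)$. Here $\rho\le C\sqrt h$. Also $b\le h/2$, so $\rho(h)\ge\rho(d)$. As $G>0$,
\[
g(d)-g(h)\le\bigl(G(d)-G(h)\bigr)\rho(d)^{1-s}\le Ch\cdot h^{(1-s)/2}.
\]
If $r\le1/N$, then $|g(d)-g(0)|\le Cd^{1-s}\le C\Pi(u)$. If $1/N<r\le r_1$, then on $[0,d]$
\[
|g'|\le C\rho^{1-s}+C\rho^{-1-s}|x-b|\le Ch^{(1-s)/2}+CN^s(Nr)^{-1-s},
\]
and $dN^s\le C\ell^{1-s}$. This proves \eqref{normal}.

\emph{Step 3: conclusion.} The disc with center $\Phi(t,\rho_0)$ and radius $\rho_0-h/2$ lies in $A_{\gamma_N}$. So the ball with the same center and radius lies in $\Gamma(A_{\gamma_N})$, and Lemma~\ref{hopf} gives $W(\Phi(t,h))\ge V+ch$. Integrate \eqref{normal} against $\lambda$, and use $W(\Phi(t,d))=V$ and \eqref{step1}. The result is
\[
cd\le Cd\,h^{(1-s)/2}+C\int\Pi\,d\lambda .
\]
Fix $h$ so small that the first term on the right is at most $cd/2$ for all $s\in J$. Since $d\ge c\ell^{1+a}$, we get
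\[
\ell^{\,s+a}\le CM_j,\qquad M_j:=\int(1+N|u-t_j|)^{-1-s}\,d\lambda(u).
\]
Finally $\sum_jM_j\le C$, because $\lambda$ has mass one and $\sum_{k\ge1}k^{-1-s}$ is bounded for $s\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typical}]
The lower bound is Theorem~\ref{lower}(a). For the upper bound, let $J\subset(0,1)$ be a compact interval with rational endpoints. Let $\theta$ be rational with $\alpha+\max J<\theta<1$, and let $k\in\mathbb N$. Define $\mathcal G(J,\theta,k)$ as the set of $\gamma\in\mathcal C_\alpha$ such that, for each $s\in J$, the set $E_s(\gamma)$ is covered by finitely many open arcs $I$ with $\sum|I|^\theta<1/k$.

This set is open. Indeed, $\K_s(\gamma(t),\gamma(u))$ is jointly continuous in $(s,\gamma,t,u)$. By uniqueness of the minimizer, $\lambda_{s,A_\gamma}$ is weak-star continuous in $(s,\gamma)$. Hence $W(\gamma(t))-V$ is continuous in $(s,\gamma,t)$. An open set containing $E_s(\gamma)$ therefore contains $E_{s'}(\gamma')$ for all nearby $(s',\gamma')$. Now use the compactness of $J$.

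The set is also dense. Let $\gamma$ be smooth, and choose $a>\alpha$ with $a+\max J<\theta$. The curves $\gamma_N$ are of class $C^{1,a}$, so they belong to $\mathcal C_\alpha$, and $\|\gamma_N-\gamma\|_{C^{1,\alpha}}=O(N^{\alpha-a})$. By Proposition~\ref{corrugate},
\[
\sum_j\ell_j^{\,\theta}\le CN^{-(\theta-s-a)}\to0
\]
uniformly for $s\in J$. So $\gamma_N\in\mathcal G(J,\theta,k)$ for large $N$.

By Baire's theorem the intersection of all the sets $\mathcal G(J,\theta,k)$ is a dense $G_\delta$. For $\gamma$ in it and $s+\alpha<1$, we have $\dim E_s(\gamma)\le s+\alpha$. The support of $\mu$ lies in a Lipschitz image of $E_s(\gamma)\times\T$, so its dimension is at most $1+s+\alpha$. For $s+\alpha\ge1$ the upper bound is trivial.
\end{proof}

\section{The energy problem on tori}\label{sec:tori}

For $R=\cosh\tau>1$ let $T_R:=\Gamma(\{|z-R|\le1\})$, and put
\[
\Sigma(R):=\{s\in(0,1)\mid\supp\mu_{s,T_R}=\partial T_R\}.
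\]
Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_0$.

\begin{thm}\label{tori}
\begin{enumerate}
\item[(a)] For every $R>1$, the set $\Sigma(R)$ contains all $s$ close to $1$ and no $s$ close to $0$.
\item[(b)] If $R$ is close enough to $1$, then $\Sigma(R)=[s_R,1)$, where
\[
\log(1-s_R)=-\frac{\pi j_1}{\tau}+O\Bigl(\log\frac1\tau\Bigr),\qquad R\to1^+.
\]
\item[(c)] If $R$ is large enough, then $\Sigma(R)=[s_R,1)$, where
\[
\lim_{R\to\infty}s_R\log R=\log\frac{3\pi}4 .
\]
\end{enumerate}
\end{thm}

Part (a) confirms the numerical observation in \cite[\S1]{BHS}. Part (c) shows that the full support found in \cite[Lemma~5.3]{BHS} for the limit $R=\infty$ is reached at finite $R$.

\begin{proof}[Proof of Theorem~\ref{tori}(a)]
The first assertion is Theorem~\ref{full}. As $s\to0$, the kernels $(\K_s-1)/s$ converge, uniformly for $z,w$ on the circle $|z-R|=1$, to the kernel of \cite{HSS},
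\[
\K_0(z,w)=\log\frac2{|z-w|+|z+\overline w|}.
\]
If $\Sigma(R)$ accumulated at $0$, a weak-star limit $\lambda$ of the equilibrium measures would have constant $\K_0$-potential on the circle. But $\K_0(R-1,w)\ge\K_0(R+1,w)$ for $w$ on the circle, with equality only at $w=R+1$. So $\lambda=\delta_{R+1}$, whose potential is not constant.
\end{proof}

\subsection{Reduction to a Fourier series}
Let $0<s\le1$, and put $p:=s/2$, $a:=\sinh\tau$, and $\omega(\eta):=R-\cos\eta$. In toroidal coordinates the circle is $z(\eta)=a(a+i\sin\eta)/\omega(\eta)$, and
\begin{gather*}
\K_s(z(\eta),z(\eta'))=(2a^2)^{-p}\,\omega(\eta)^p\,\omega(\eta')^p\,k(\eta-\eta'),\\
k(\eta):=\frac1\pi\int_0^\pi\bigl(1-\cos\eta+a^2(1-\cos\phi)\bigr)^{-p}\,d\phi .
\end{gather*}
Fourier coefficients are taken with respect to $d\eta/(2\pi)$. Moving the contour onto the branch cut shows that those of $(\cosh t-\cos\eta)^{-p}$ are
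\begin{equation}\label{phi}
\varphi_n(t)=\frac{\sin\pi p}\pi\int_t^\infty e^{-|n|u}(\cosh u-\cosh t)^{-p}\,du .
\end{equation}
The substitution $v=a\sin(\phi/2)$ gives
\begin{equation}\label{khat}
\hat k(n)=\frac2\pi\int_0^a\varphi_n(t)\frac{dv}{\sqrt{a^2-v^2}},\qquad v=\sinh(t/2).
\end{equation}
For $n\ge1$ and $t\le1/n$ we have $\varphi_n(t)\ge cp/n$, and $t\le2v$ always. Since also $\hat k(0)\ge\hat k(1)$,
\begin{equation}\label{klow}
\hat k(n)\ge\frac{cp}{(1+a)(1+|n|)^2}\qquad\text{for all }n .
\end{equation}
Hence
\[
g_s(\eta):=\sum_{n\in\mathbb Z}\hat g_s(n)e^{in\eta},\qquad \hat g_s(n):=\frac{\varphi_n(\tau)}{\hat k(n)},
\]
is real analytic with positive mean, and it is the only solution of $k*g=\omega^{-p}$. Thus the measures on the circle with constant $\K_s$-potential are the multiples of $\omega^{-p}g_s\,d\eta$. By the variational characterization of $\mu$,
\begin{equation}\label{criterion}
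s\in\Sigma(R)\iff g_s\ge0\qquad(0<s<1).
\end{equation}

\subsection{The case $R\to1$}
Let $0<\tau\le1$ and $m_\tau:=\tau^{-1}e^{-\pi j_1/\tau}$. We first estimate the Coulomb density.

\begin{lem}\label{coulomb}
We have $g_1\ge cm_\tau$ everywhere, and $g_1(\pi)\le Cm_\tau$.
\end{lem}

\begin{proof}
For $s=1$ we have $\varphi_n(t)=(\sqrt2/\pi)\mathrm Q_{n-1/2}(\cosh t)$. The product formula for Legendre functions \cite[\S3.11]{E},
\[
\frac1\pi\int_0^\pi\mathrm Q_\nu(R^2-a^2\cos\phi)\,d\phi=\mathrm P_\nu(R)\,\mathrm Q_\nu(R),
\]
gives the classical expression $\hat g_1(n)=1/\mathrm P_{n-1/2}(R)$.

The function $\zeta\mapsto\mathrm P_{\zeta-1/2}(R)$ is even and entire of exponential type. Moreover, $f(x)=\sqrt{\sinh x}\,\mathrm P_{\zeta-1/2}(\cosh x)$ solves
\[
-f''-\frac f{4x^2}+\frac14\Bigl(\frac1{x^2}-\frac1{\sinh^2x}\Bigr)f=-\zeta^2f .
\]
The third term is a perturbation of Bessel's operator by a potential with values in $[0,1/12]$. So the zeros in $\zeta$ are simple and equal to $\pm iy_l$, $l\ge1$, with
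\[
j_l^2/\tau^2\le y_l^2\le j_l^2/\tau^2+1/12 .
\]
Hadamard's theorem gives $\mathrm P_{-1/2}(R)\,\hat g_1(n)=\prod_l(1+n^2/y_l^2)^{-1}$, and $c\le\mathrm P_{-1/2}(R)\le C$.

The factor $l=1$ is the Fourier coefficient of the $2\pi$-periodic function $\chi$ with
\[
\chi(\pi+x)=\pi y_1\frac{\cosh y_1x}{\sinh\pi y_1},\qquad |x|\le\pi .
\]
The remaining product is the characteristic function of a sum $Z$ of independent random variables with densities $\frac12y_le^{-y_l|x|}$, $l\ge2$. Thus $\mathrm P_{-1/2}(R)g_1(\eta)=\mathbb E\,\chi(\eta-Z)\ge\chi(\pi)$, while
\[
\mathbb E\,\chi(\pi-Z)\le\chi(\pi)\,\mathbb E\cosh(y_1Z)=\chi(\pi)\prod_{l\ge2}(1-y_1^2/y_l^2)^{-1}\le C\chi(\pi).
\]
Since $y_1=j_1/\tau+O(\tau)$, the number $\chi(\pi)$ is comparable to $m_\tau$.
\end{proof}

\begin{lem}\label{necessary}
If $s\in\Sigma(R)$, then $1-s\le C\tau^{-2}m_\tau$.
\end{lem}

\begin{proof}
By \eqref{criterion}, $\mu$ has a smooth density. Since $s<1$, it follows that $U\in C^1(\R^3)$. Let $u$ be the Newtonian capacitary potential of $T_R$, equal to $1$ on $T_R$.

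The torus lies in $B(0,3)$ and contains a unit ball, so $V\le2^{1-s}/(2-s)\le1$. On the sphere $|x|=6$ we have $u\le1/2$ and $V-U\le1-9^{-s}\le s\log9$. On $\partial T_R$ both $V-U$ and $1-u$ vanish. As $V-U$ is subharmonic,
\[
V-U\le5s(1-u)\qquad\text{in }B(0,6)\setminus T_R .
\]
Take the outward normal derivative at $z(\pi)=R-1$, and apply Lemma~\ref{hopf} to the inscribed unit ball touching that point. This gives
\[
cs(1-s)\le-\partial_nU\le20\pi s\,\sigma(\pi),
\]
where $\sigma$ is the surface density of the measure with Newtonian potential $u$. That measure is $\sqrt2\,a\,\omega^{-1/2}g_1\,d\eta\,d\phi/(4\pi^2)$, and the area element is $a^3\omega^{-2}d\eta\,d\phi$. So $\sigma(\pi)\le C\tau^{-2}g_1(\pi)$, and Lemma~\ref{coulomb} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tori}(b)]
Let $1/2\le s\le1$ and $j\le2$. For $X>0$ we have $|\partial_s^jX^{-p}|\le C(X^{-3/4}+X^{-1/8})$. In \eqref{phi} use $\cosh u-\cosh\tau\ge\tau(u-\tau)$, and in the definition of $k$ use $a\ge\tau$. We obtain
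\[
|\partial_s^j\varphi_n(\tau)|\le C\tau^{-1}e^{-|n|\tau},\qquad|\partial_s^j\hat k(n)|\le C\tau^{-3/2}.
\]
With \eqref{klow} this gives $|\partial_s^j\hat g_s(n)|\le C\tau^{-4}(1+|n|)^6e^{-|n|\tau}$, and so
\[
|\partial_s^jg_s|\le C\tau^{-11}.
\]
By Lemma~\ref{coulomb}, $g_s>0$ whenever $1-s\le c\tau^{11}m_\tau$.

Now let $\tau$ be small and $s\in\Sigma(R)$. Lemma~\ref{necessary} gives $1-s\le C\tau^{-2}m_\tau<1/2$. For $s'=\vartheta s+(1-\vartheta)$ with $0<\vartheta<1$, linear interpolation yields
\begin{align*}
g_{s'}&\ge\vartheta g_s+(1-\vartheta)g_1-C\vartheta(1-\vartheta)(1-s)^2\tau^{-11}\\
&\ge(1-\vartheta)\,m_\tau\,(c-C\tau^{-15}m_\tau)>0 .
\end{align*}
By \eqref{criterion} and continuity, $\Sigma(R)=[s_R,1)$ with $c\tau^{11}m_\tau\le1-s_R\le C\tau^{-2}m_\tau$. Take logarithms.
\end{proof}

\subsection{The case $R\to\infty$}

\begin{proof}[Proof of Theorem~\ref{tori}(c)]
Let $R\ge2$ and $n\ge1$. The binomial series for $(1-R^{-1}\cos\eta)^{-p}$ gives, uniformly in $0<s\le1$,
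\begin{equation}\label{binom}
\frac{2R\,\varphi_1(\tau)}{p\,\varphi_0(\tau)}=1+O(R^{-2}),\qquad \frac{\varphi_n(\tau)}{p\,\varphi_0(\tau)}=O(R^{-n}).
\end{equation}
The $s$-derivatives of these two quantities are $O(R^{-2})$ and $O(nR^{-n})$. By \eqref{klow},
\[
0<\hat g_s(n)/\hat g_s(0)\le C\,\hat k(0)\,n^2R^{1-n}.
\]
The arithmetic-geometric mean inequality, applied in the definition of $k$, gives $\hat k(0)\le Ca^{-s/2}$. Hence $g_s>0$ for all $s\ge1/2$ when $R$ is large.

Let $0<s\le1/2$. Write $\hat k(0)=a^{-s}q$. Then $q$ is the mean of $(1-\cos\phi+a^{-2}(1-\cos\eta))^{-p}$, so
\[
c\le q\le C,\qquad \partial_sq=O(1),\qquad q=1+O(s).
\]
Next put $b_n:=a\hat k(n)/p$. From \eqref{phi} and $\cosh u-\cosh t\ge(u-t)^2/2$, both $\varphi_n(t)/p$ and its $s$-derivative are bounded in absolute value by $C(1+t)e^{-t}\le C(1+v)^{-3/2}$. So \eqref{khat} and \eqref{klow} give
\[
cn^{-2}\le b_n\le C,\qquad|\partial_sb_n|\le C .
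\]
As $s\to0$ we have $\varphi_1(t)/p\to e^{-t}$. The range $v>a/2$ contributes $O(a^{-1/2})$ to $b_1$, and dominated convergence applies to the rest. Hence, as $s\to0$ and $R\to\infty$,
\[
b_1\to\frac1\pi\int_0^\infty e^{-t}\cosh(t/2)\,dt=\frac4{3\pi}.
\]
Combining these estimates with \eqref{binom}, we find
\[
\tilde g_s(\eta):=\frac{g_s(\eta)}{\hat g_s(0)}=1+R^{-s}\Psi\cos\eta+\mathcal E,\qquad
\Psi:=\frac{2R\,\varphi_1(\tau)}{p\,\varphi_0(\tau)}\,\frac q{b_1}\Bigl(\frac aR\Bigr)^{1-s}.
\]
Here $c\le\Psi\le C$, $\partial_s\Psi=O(1)$, $\mathcal E=O(1/R)$, and $\partial_s\mathcal E=O(R^{-1}\log R)$. Moreover $\Psi\to3\pi/4$ as $s\to0$ and $R\to\infty$.

Let $R$ be large. Since $3\pi/4>1$, the minimum of $\tilde g_s$ is negative for small $s$, and it is positive at $s=1/2$. At any zero of $\tilde g_s$ we have $R^{-s}\Psi\cos\eta=-1+O(1/R)$, and therefore
\[
\partial_s\tilde g_s(\eta)=\log R+O(1)>0 .
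\]
So $\min_\eta\tilde g_s$ passes from negative to positive values at each of its zeros. It thus has exactly one zero $s_R$, and $\Sigma(R)=[s_R,1)$. At $s=s_R$ we have $R^{-s_R}\Psi=1+O(1/R)$. This gives first $s_R=O(1/\log R)$ and then $R^{s_R}\to3\pi/4$.
\end{proof}

\end{document}
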